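\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title{Stable pairs and double dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a conjecture of Pandharipande and Thomas, which says that the stable pairs on a toric Calabi--Yau threefold that are fixed by the Calabi--Yau torus form a nonsingular scheme. We index the connected components of this scheme by double-dimer configurations on the hexagon lattice with a tripartite node pairing, and show that each component is an iterated $\PP^1$-bundle with one step for every closed loop. From this description we compute the Behrend function on the fixed locus. When the moduli space is proper, we also show that its vanishing cycle cohomology is pure of Tate type, with Betti numbers given by a positive double-dimer formula.
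\end{abstract}

\noindent\textbf{Keywords:} Stable pairs, topological vertex, double-dimer model, lattices, refined invariants

\section{Introduction}

In this paper, we determine the geometry of certain torus-fixed loci in moduli spaces of \emph{stable pairs}. Pandharipande and Thomas constructed these moduli spaces $P_n(X,\beta)$ in order to count curves on a threefold $X$ \cite{PT1}. When $X$ is toric and Calabi--Yau, its torus $T$ has a two-dimensional subtorus $T_0$ preserving the Calabi--Yau form, and they conjectured that the fixed scheme $P_n(X,\beta)^{T_0}$ is nonsingular \cite[Section 3.3, Conjecture 2]{PT2}. In Definition \ref{def:DDC} we attach to a triple of partitions $\mu$ a set $DDC(\mu)$ of tripartite double-dimer configurations, and we use it to prove the conjecture in the following stronger form:

\begin{thm}\label{thm:main}
Let $X$ be a nonsingular quasi-projective toric Calabi--Yau threefold. Then the scheme $P_n(X,\beta)^{T_0}$ is nonsingular. Its connected components are in bijection with the choices of
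\begin{itemize}
\item a $T$-invariant proper Cohen--Macaulay curve $C\subset X$ of class $\beta$, and
\item a configuration $\omega_\alpha\in DDC(\mu_\alpha)$ for each $\alpha\in X^T$, where $\mu_\alpha$ is the triple of outgoing partitions of $C$ at $\alpha$,
\end{itemize}
such that $\chi(\cO_C)+\sum_\alpha|\omega_\alpha|=n$. The corresponding component is an iterated $\PP^1$-bundle of dimension
\[
\sum_\alpha \ell(\omega_\alpha),
\]
where $\ell(\omega)$ denotes the number of closed loops of $\omega$.
\end{thm}

An \emph{iterated $\PP^1$-bundle} is the top of a tower $Y_\ell\to\dots\to Y_0=\Spec\C$ in which each map is the projectivization of a rank 2 vector bundle. Our towers need not be products: two nested loops can give the Hirzebruch surface $\mathbb{F}_2$ (Example \ref{ex:F2}).

Pandharipande and Thomas proved their conjecture for local toric surfaces, where a curve has at most two legs at each vertex. They also proved that the components of the smaller scheme $P_n(X,\beta)^T$ are products of $\PP^1$'s \cite[Theorem 1]{PT2}. The closest later work is by Jenne, Webb and Young \cite{JWY}, who relate the labelled box configurations describing $P_n(X,\beta)^T$ to tripartite double dimers. They prove the combinatorial DT/PT correspondence, and deduce the counting formula that \cite{PT2} calls ``Theorem/Conjecture 2''. Lin \cite{Lin} quotes \cite{JWY} for the nonsingularity conjecture as well. This appears to conflate the two statements numbered 2 in \cite{PT2}, since the results announced in \cite{JWY} are identities between generating functions and do not concern the $T_0$-fixed scheme. The $K$-theoretic DT/PT correspondence of Kuhn, Liu and Thimm \cite{KLT} is likewise an identity between generating functions.

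Our starting point is the idea of Benko and Young \cite{BY}, which builds on \cite{JWY}. They encode a rank 2 box configuration by superimposing three dimer configurations and deleting a fourth, and they land in the tripartite double-dimer model of Kenyon and Wilson \cite{KW}. A $T_0$-fixed pair is in general not a box configuration, so we carry out this encoding with modules instead of boxes. The proof has two steps. First, we turn a $T_0$-fixed pair on $\C^3$ into a family of rank 2 lattices over $\C[x_1x_2x_3]$, one for each hexagon, whose relative volumes form a double-dimer configuration. Second, we show that the lattice changes only across the loops and paths of this configuration. The paths force the tripartite pairing, and each loop leaves a free choice of a line in a plane. In Section \ref{sec:refined}, we apply Theorem \ref{thm:main} to the Behrend function and to refined invariants.

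Several ingredients have precedents in other settings. Perfect matchings describe rank one modules over dimer algebras \cite{CKP}. Planar diagrams describe configurations of lattices in the work of Fontaine, Kamnitzer and Kuperberg \cite{FKK}. A weight of 2 per loop computes Euler characteristics of quiver Grassmannians of type $D$ \cite{MW}.

\section{Definitions}

Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$, let $\one=(1,1,1)$, and let $\Lambda=\Z^3/\Z\one$. We regard functions on $\Lambda$ also as functions on $\Z^3$. Drawing an oriented edge from $v$ to $v+e_i$ for all $v\in\Lambda$ and all $i$ gives a triangulation of the plane, whose dual is the hexagon lattice. Each triangle is an oriented cycle using each of $e_1,e_2,e_3$ once. If $v$ is the class of $w\in\Z^3$, we put
\[
\|v\|=\max_i w_i-\min_i w_i .
\]
Let $\Delta_N$ be the closed convex hexagon whose lattice points are those with $\|v\|\le N$.

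A \emph{double-dimer configuration} is a function $\omega$ from the edges of the triangulation to $\{0,1,2\}$ which sums to 2 around every triangle. Dually, it is a multiset of edges of the hexagon lattice covering every vertex twice. The values on a triangle are $2,0,0$ or $1,1,0$. In each triangle of the second kind, we join the midpoints of the two edges of value 1. These segments form disjoint simple curves. The closed ones are the \emph{loops} of $\omega$, and the others are its \emph{paths}.

Suppose that $h:\Z^3\to\Z$ is weakly increasing in each coordinate and that $h(w+\one)=h(w)+2$. Then the differences $h(w+e_i)-h(w)$ form a double-dimer configuration, and we call $h$ a \emph{height function} for it. If instead $h(w+\one)=h(w)+1$, the differences form a single-dimer configuration, that is, a perfect matching.

\subsection{Stable pairs and graded submodules}

Let $X$ be as in Theorem \ref{thm:main}. A \emph{stable pair} on $X$ is a pure one-dimensional sheaf $F$ with proper support, together with a section $s:\cO_X\to F$ whose cokernel has finite length. The pairs with $[F]=\beta$ and $\chi(F)=n$ have a quasi-projective fine moduli scheme $P_n(X,\beta)$ \cite{PT1,PT2}.

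Let $\kappa$ be the character by which $T$ scales the Calabi--Yau form, so that $T_0=\ker\kappa$. Each $\alpha\in X^T$ is the origin of an invariant chart $\Spec A$, where $A=\C[x_1,x_2,x_3]$. If $t_i$ is the weight of $x_i$, then $\kappa=t_1t_2t_3$. Thus a $T_0$-equivariant module on the chart is a $\Lambda$-graded $A$-module. We write
\[
z=x_1x_2x_3 .
\]
Each $\Lambda$-graded piece of $A$ is free of rank one over $\C[z]$.

A $T$-invariant proper Cohen--Macaulay curve $C$ is given by a partition $\lambda_c$ for each compact invariant line $c\subset X$. We give noncompact lines the empty partition. At each $\alpha$ we then obtain a triple $\mu_\alpha$ of \emph{outgoing partitions}.

Fix a triple $\mu=(\mu^1,\mu^2,\mu^3)$, viewing each $\mu^i$ as a Young diagram in $\Z_{\ge0}^2$. Let
\[
\mathrm{Cyl}_1=\{w\in\Z^3:(w_2,w_3)\in\mu^1\},
\]
and define $\mathrm{Cyl}_2$ and $\mathrm{Cyl}_3$ by cyclic symmetry. Let $J_i\subset A[x_i^{-1}]$ be the ideal spanned by the monomials whose exponent is not in $\mathrm{Cyl}_i$. Following \cite[Section 2]{PT2}, we set
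\[
M_i=A[x_i^{-1}]/J_i,\qquad M=M_1\oplus M_2\oplus M_3,\qquad \overline M=M/A\cdot(1,1,1).
\]
The submodule $A\cdot(1,1,1)$ is the coordinate ring of the curve with outgoing partitions $\mu$. The set $w+\Z\one$ meets $\mathrm{Cyl}_i$ in a finite number $b_i(w)$ of points, so the graded pieces $M_v$ and $\overline M_v$, for $v\in\Lambda$, are finite dimensional.

\begin{definition}\label{def:Gr}
Let $d:\Lambda\to\Z$ have finite support. We define $\Gr_d(\mu)$ to be the closed subscheme of $\prod_v\Gr(d(v),\overline M_v)$ whose points over a $\C$-algebra $R$ are the collections of direct summands $Q_v\subset\overline M_v\otimes R$ of rank $d(v)$ such that
\[
x_iQ_v\subset Q_{v+e_i}\quad\text{for all $v$ and $i$.}
\]
It is empty if $d$ takes a negative value.
\end{definition}

\subsection{Tripartite double-dimer configurations}

We now build a double-dimer configuration from $\mu$. For $w\in\Z^3$, let
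\[
g_i(w)=\min_{j\ne i}w_j,\qquad h_i(w)=g_i(w)-b_i(w).
\]
The monomial $x^wz^{-k}$ lies in $A[x_i^{-1}]$ exactly when $k\le g_i(w)$. Since $\mu^i$ is a Young diagram, its exponent lies in $\mathrm{Cyl}_i$ for the $b_i(w)$ largest such $k$. Hence
\begin{equation}\label{eq:hi}
x^wz^{-k}\in J_i\iff k\le h_i(w).
\end{equation}
It follows that $h_i$ is weakly increasing in each coordinate, that $h_i(w+\one)=h_i(w)+1$, and that $h_i(w+e_i)=h_i(w)$. In particular, each of $h_1,h_2,h_3$ and $\min(h_1,h_2,h_3)$ is the height function of a single-dimer configuration. In the spirit of \cite{BY}, we add the first three and subtract the fourth:
\[
h_\mu=h_1+h_2+h_3-\min(h_1,h_2,h_3)=\max_{i<j}\,(h_i+h_j).
\]
The last expression shows that $h_\mu$ is the height function of a double-dimer configuration, which we call $\omega_0$. For any finitely supported $d:\Lambda\to\Z$, we define
\[
\omega_d(v,v+e_i)=\omega_0(v,v+e_i)+d(v+e_i)-d(v).
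\]
This function sums to 2 around every triangle, so it is a double-dimer configuration if it is nonnegative.

We call $N\ge1$ \emph{admissible} for $d$ if each $\mu^i$ fits in an $N\times N$ square and $d(v)=0$ whenever $\|v\|\ge N$. In this case $\omega_d=\omega_0$ along the boundary of $\Delta_N$. For $\{i,j,l\}=\{1,2,3\}$, let $S_{ij}$ be the side of $\Delta_N$ with lattice points
\begin{equation}\label{eq:side}
w=a\,e_j+Ne_l,\qquad 0\le a\le N .
\end{equation}
These are the six sides of $\Delta_N$. The sides $S_{ij}$ and $S_{ji}$ start at the corner $Ne_l$, while $S_{ij}$ and $S_{il}$ end at the corner $-Ne_i$.

\begin{lemma}\label{lem:boundary}
Let $N$ be admissible, and let $\delta_i=b_i(0)$ be the size of the Durfee square of $\mu^i$. At the points \eqref{eq:side} we have
\[
h_l(w)\le h_j(w)=0\le h_i(w)=h_\mu(w).
\]
As $a$ runs from $0$ to $N$, the value $h_i(w)$ rises from $0$ to $N-\delta_i$ in steps of $0$ or $1$.
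\end{lemma}

\begin{proof}
We have $g_j(w)=g_l(w)=0$ and $g_i(w)=a$. Since $w_l-w_i=N$, admissibility gives $b_j(w)=0$. Thus $h_l(w)\le0=h_j(w)$. For the same reason $b_i(w)=0$ when $a=0$, while $b_i(w)=\delta_i$ when $a=N$. Finally, $h_i(w)\le h_i(w+e_j)\le h_i(w+\one)=h_i(w)+1$.
\end{proof}

A \emph{node} is the midpoint of a boundary edge of $\Delta_N$ on which $\omega_0=1$. By Lemma \ref{lem:boundary}, the side $S_{ij}$ has $N-\delta_i$ nodes, and the $r$th of them lies where $h_i$ passes from $r-1$ to $r$. If $\omega_d$ is a double-dimer configuration, its curves meet $\Delta_N$ in loops and in arcs which pair up the nodes.

\begin{definition}
The \emph{tripartite pairing} matches the $r$th node of $S_{ij}$ with the $r$th node of $S_{il}$, for each $i$ and each $1\le r\le N-\delta_i$.
\end{definition}

If we give the nodes on $S_{ij}$ and $S_{ji}$ the color $l$, this is the planar pairing in which no two nodes of the same color are matched, as in \cite{KW,BY}. It consists of three nests of arcs, around the corners $-Ne_1$, $-Ne_2$ and $-Ne_3$.

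Suppose a double-dimer configuration $\omega$ agrees with $\omega_0$ on all but finitely many edges. Then $\omega-\omega_0$ sums to zero around every triangle, so it is the gradient of a function on $\Lambda$, and this function is constant outside a large hexagon. Therefore $\omega=\omega_d$ for a unique finitely supported $d$.

\begin{definition}\label{def:DDC}
Let $DDC(\mu)$ be the set of double-dimer configurations which agree with $\omega_0$ on all but finitely many edges, and which induce the tripartite pairing on $\Delta_N$ for all large $N$. The \emph{size} of $\omega_d\in DDC(\mu)$ is $|\omega_d|=\sum_v d(v)$.
\end{definition}

\begin{ex}\label{ex:square}
Let each $\mu^i$ be the $k\times k$ square. If $\|w\|\le k$, then $b_i(w)=k-|w_j-w_l|$, so $h_i(w)=\max(w_j,w_l)-k$ and $h_\mu(w)=2\max_i w_i-2k$. Take $d(v)=\max(k-\|v\|,0)$. Then $N=k$ is admissible and there are no nodes. On $\Delta_k$ we have
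\[
h_\mu(w)+d(w)=\max_i w_i+\min_i w_i-k .
\]
An edge of $\Delta_k$ has $\omega_d=1$ exactly when $\|\cdot\|$ changes along it. So the curves of $\omega_d$ in $\Delta_k$ are $k$ nested loops around the origin.
\end{ex}

\section{Mapping stable pairs to double dimers}

Theorem \ref{thm:main} will follow from its counterpart at a single vertex:

\begin{thm}\label{thm:local}
Let $d:\Lambda\to\Z$ have finite support, and let $N$ be admissible for $d$. Then $\Gr_d(\mu)$ is nonempty if and only if $\omega_d$ is a double-dimer configuration inducing the tripartite pairing on $\Delta_N$. In that case $\omega_d\in DDC(\mu)$, the number $\ell(\omega_d)$ is finite, and the scheme $\Gr_d(\mu)$ is an iterated $\PP^1$-bundle of dimension $\ell(\omega_d)$.
\end{thm}

Since nonsingularity depends on the scheme structure, we work over an arbitrary nonzero commutative $\C$-algebra $R$. All of our constructions commute with base change.

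\subsection{Families of lattices}

Let $V$ be the two-dimensional vector space spanned by $u_1,u_2,u_3$ subject to $u_1+u_2+u_3=0$, and let $V_R=V\otimes R$. A \emph{lattice} is an $R[z]$-submodule $E\subset V_R[z^{\pm1}]$ such that, for large $k$,
\[
z^kV_R[z]\subset E\subset z^{-k}V_R[z]
\]
and $z^{-k}V_R[z]/E$ is a projective $R$-module of constant rank. Its \emph{volume} is
\[
\vol E=\rk\bigl(E/z^kV_R[z]\bigr)-2k .
\]
This is independent of $k$, and $\vol(z^{-1}E)=\vol E+2$.

If $E\subset E'$ are lattices, then $E'/E$ is the kernel of a surjection between finitely generated projective modules. So it is projective of rank $\vol E'-\vol E$. This has two consequences:
\begin{itemize}
\item[(L1)] If $E\subset E'$, then $\vol E\le\vol E'$, with equality only when $E=E'$.
\item[(L2)] The module $z^{-1}E/E$ is projective of rank 2, and $z$ acts on it by zero. The lattices $E'$ with $E\subset E'\subset z^{-1}E$ and $\vol E'=\vol E+1$ therefore correspond to its direct summands of rank one.
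\end{itemize}

Next we write $\overline M$ as a quotient of two torsion-free modules of rank 2. Inside $V[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$, let
\[
\mathcal U=\sum_i A[x_i^{-1}]\,u_i,\qquad \mathcal L=\sum_i J_i\,u_i .
\]
For $f_i\in A[x_i^{-1}]$, the sum $\sum f_iu_i$ vanishes exactly when $f_1=f_2=f_3$, and this common value then lies in $\bigcap_iA[x_i^{-1}]=A$. Hence $\mathcal U=\bigl(\bigoplus_iA[x_i^{-1}]\bigr)/A\cdot(1,1,1)$, and
\begin{equation}\label{eq:UL}
\mathcal U/\mathcal L\cong\overline M .
\end{equation}

Given a $\Lambda$-graded $A\otimes R$-submodule $\mathcal E$ of $V_R[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$, let
\[
E(w)=\{f\in V_R[z^{\pm1}]:x^wf\in\mathcal E\},\qquad w\in\Z^3 .
\]
This identifies such submodules with the families of $R$-submodules of $V_R[z^{\pm1}]$ satisfying
\begin{equation}\label{eq:family}
E(w)\subset E(w+e_i),\qquad E(w+\one)=z^{-1}E(w)
\end{equation}
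for all $w$ and $i$. By \eqref{eq:hi}, the families of $\mathcal U\otimes R$ and $\mathcal L\otimes R$ are
\[
U(w)=\sum_i z^{-g_i(w)}R[z]\,u_i,\qquad L(w)=\sum_i z^{-h_i(w)}R[z]\,u_i .
\]
In each sum, a term with the smallest $g_i(w)$, respectively $h_i(w)$, can be dropped, because $u_1+u_2+u_3=0$. So $U(w)$ and $L(w)$ are lattices, and $\vol L(w)=h_\mu(w)$.

\begin{lemma}\label{lem:lattices}
Let $N$ be admissible for $d$. The $R$-points of $\Gr_d(\mu)$ are in natural bijection with the families of lattices $E(w)$ satisfying \eqref{eq:family} and
\begin{equation}\label{eq:conditions}
\vol E(w)=h_\mu(w)+d(w)\ \text{ for all } w,\qquad E(w)=L(w)\ \text{ for }\|w\|\ge N .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:UL}, an $R$-point of $\Gr_d(\mu)$ is the same as a family of lattices satisfying \eqref{eq:family} and the volume condition, together with
\begin{equation}\label{eq:sandwich}
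L(w)\subset E(w)\subset U(w)\quad\text{for all }w .
\end{equation}
For such a family, (L1) gives $E(w)=L(w)$ whenever $d(w)=0$. So \eqref{eq:conditions} holds.

Conversely, we show that \eqref{eq:family} and \eqref{eq:conditions} imply \eqref{eq:sandwich}. Fix $w$, and choose $k>0$ so large that $\|w\pm ke_i\|\ge N$ for all $i$. Since $h_i(w-ke_i)=h_i(w)$, we have
\[
z^{-h_i(w)}R[z]\,u_i\subset L(w-ke_i)=E(w-ke_i)\subset E(w)
\]
for each $i$. Hence $L(w)\subset E(w)$. Now choose $i$ so that $w_i$ is a largest coordinate of $w$. Increasing $w_i$ changes none of $g_1,g_2,g_3$, and so
\[
E(w)\subset E(w+ke_i)=L(w+ke_i)\subset U(w+ke_i)=U(w).\qedhere
\]
\end{proof}

By Lemma \ref{lem:boundary}, at a point \eqref{eq:side} of $S_{ij}$ with $h_i(w)=r$, the lattice $L(w)$ equals
\begin{equation}\label{eq:Lir}
L_{i,r}=V_R[z]+z^{-r}R[z]\,u_i .
\end{equation}
We have $L_{i,0}=V_R[z]$ for all $i$. Apart from this coincidence, the $L_{i,r}$ are pairwise distinct. Each of them contains $V_R[z]$ but not $z^{-1}V_R[z]$, so they remain distinct up to multiplication by powers of $z$.

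\subsection{Loops and paths}

\begin{proof}[Proof of Theorem \ref{thm:local}]
If $\Gr_d(\mu)$ is nonempty, then $\omega_d\ge0$ by Lemma \ref{lem:lattices} and (L1). So we may assume that $\omega=\omega_d$ is a double-dimer configuration, with height function $h=h_\mu+d$.

\medskip
\noindent\emph{Step 1: one condition for each edge.} Each $v\in\Lambda$ has a unique lift $\hat v\in\Z^3$ with $h(\hat v)\in\{0,1\}$. A family of lattices with $E(w+\one)=z^{-1}E(w)$ and $\vol E(w)=h(w)$ amounts to a lattice $E_v=E(\hat v)$ of volume $h(\hat v)$ for each $v$. We call a lattice $E$ of volume 0 and a lattice $E'$ of volume 1 \emph{adjacent} if $E\subset E'\subset z^{-1}E$.

Since $w+e_i\le w+\one$ coordinatewise, the inclusions in \eqref{eq:family} hold if and only if
\begin{equation}\label{eq:edge}
E(w)\subset E(w+e_i)\subset z^{-1}E(w)\quad\text{for all $w$ and $i$.}
\end{equation}
Consider the edge from $v$ to $v'=v+e_i$. It is enough to impose \eqref{eq:edge} for $w=\hat v$. By (L1), the condition takes the following form.
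\begin{itemize}
\item If $\omega=0$, then $E(w+e_i)=E_{v'}$, and \eqref{eq:edge} says $E_v=E_{v'}$.
\item If $\omega=2$, then $E(w+e_i)=z^{-1}E_{v'}$, and \eqref{eq:edge} again says $E_v=E_{v'}$.
\item If $\omega=1$ and $h(\hat v)=0$, then $E(w+e_i)=E_{v'}$, and \eqref{eq:edge} says $E_v\subset E_{v'}\subset z^{-1}E_v$.
\item If $\omega=1$ and $h(\hat v)=1$, then $E(w+e_i)=z^{-1}E_{v'}$, and \eqref{eq:edge} says $E_{v'}\subset E_v\subset z^{-1}E_{v'}$.
\end{itemize}
Thus $E_v$ and $E_{v'}$ must be equal when $\omega$ is even, and adjacent when $\omega=1$. An edge not contained in $\Delta_N$ has both endpoints in $\{\|v\|\ge N\}$, where $E=L$, so its condition holds automatically.

\medskip
\noindent\emph{Step 2: one condition for each curve.} Call the connected components of the complement of the curves of $\omega$ in $\Delta_N$ \emph{regions}. The curves cut each triangle into at most two pieces. Each piece contains a vertex of the triangle, and the vertices in one piece are joined by edges with $\omega$ even. Two pieces which meet have a vertex in common. Hence every region contains a point of $\Lambda$, and two such points lie in the same region exactly when they are joined in $\Delta_N$ by a chain of edges with $\omega$ even. Each loop or arc has a single region on either side, and the edges that it crosses join these two regions.

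By Step 1 and Lemma \ref{lem:lattices}, an $R$-point of $\Gr_d(\mu)$ is therefore a choice of one lattice for each region, of volume 0 or 1 according to the parity of $h$ there, such that:
\begin{itemize}
\item[(a)] the lattices on the two sides of each loop or arc are adjacent;
\item[(b)] if a region contains a point \eqref{eq:side} of $S_{ij}$ with $h_i(w)=r$, its lattice is $z^{\lfloor r/2\rfloor}L_{i,r}$.
\end{itemize}

The arcs cut $\Delta_N$ into discs. In each disc, the part lying outside all loops is one region, which we call a \emph{boundary region}. These are exactly the regions that contain a lattice point of $\partial\Delta_N$, and both sides of an arc are boundary regions. Every other region lies immediately inside a unique loop.

\medskip
\noindent\emph{Step 3: the arcs.} Suppose that $\Gr_d(\mu)$ has a $\C$-point. By (b), the arc starting at the $r$th node of $S_{ij}$ has the lattices $L_{i,r-1}$ and $L_{i,r}$ on its two sides, up to powers of $z$. The same unordered pair must occur at its other end. By the remark following \eqref{eq:Lir}, the only other node with this pair is the $r$th node of $S_{il}$. So the pairing is tripartite.

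Conversely, suppose that the pairing is tripartite. One boundary region then contains the boundary points with $r=0$ in (b). For each $i$ and each $1\le r\le N-\delta_i$, another contains precisely the boundary points of $S_{ij}\cup S_{il}$ with $h_i(w)=r$, and there are no others. So (b) prescribes exactly one lattice for each boundary region. These lattices satisfy (a) along every arc, because $L_{i,r-1}\subset L_{i,r}\subset z^{-1}L_{i,r-1}$.

\medskip
\noindent\emph{Step 4: the loops.} Continue to assume that the pairing is tripartite. Number the loops in $\Delta_N$ as $\gamma_1,\dots,\gamma_\ell$, so that each loop comes after all of the loops enclosing it. The region immediately outside $\gamma_k$ is either a boundary region or the region immediately inside an earlier loop.

Let $Y_k$ be the functor of choices of lattices for the regions immediately inside $\gamma_1,\dots,\gamma_k$ which satisfy (a) along these loops. Then $Y_0=\Spec\C$ and $Y_\ell=\Gr_d(\mu)$. An $R$-point of $Y_{k-1}$ determines the lattice $E$ immediately outside $\gamma_k$, and a lift of this point to $Y_k$ is any lattice adjacent to $E$. By (L2), such a lattice is a rank one direct summand of $z^{-1}E/E$ if $\vol E=0$, and of $E/zE$ if $\vol E=1$. These rank 2 projective modules commute with base change, so they define a vector bundle on $Y_{k-1}$, and $Y_k$ is its bundle of lines. Hence $\Gr_d(\mu)$ is an iterated $\PP^1$-bundle of dimension $\ell$. In particular, it is nonempty.

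Finally, $\Gr_d(\mu)$ does not depend on $N$. If it is nonempty, then for every admissible $N$ the pairing is tripartite and $\Delta_N$ contains exactly $\dim\Gr_d(\mu)$ loops. Thus $\omega_d\in DDC(\mu)$ and $\ell(\omega_d)=\dim\Gr_d(\mu)$.
\end{proof}

\begin{ex}\label{ex:F2}
In Example \ref{ex:square}, the scheme $\Gr_d(\mu)$ parametrizes the chains of lattices
\[
V[z]=E_k\supset E_{k-1}\supset\dots\supset E_0
\]
with quotients of dimension one. Here $E(w)=E_{\|w\|}$ when $\min_iw_i=0$ and $\|w\|\le k$. For $k=1$ we get $\PP^1$. For $k=2$, the lattice $E_1$ is given by a point of $\PP(V)$, and there is an exact sequence
\[
0\to\cO(1)\to E_1/zE_1\to\cO(-1)\to0
\]
on $\PP(V)$. It splits because $H^1(\cO(2))=0$. So $\Gr_d(\mu)=\PP(\cO(1)\oplus\cO(-1))=\mathbb F_2$.
\end{ex}

\subsection{Gluing the vertices}

We now pass from one vertex to $X$. The next lemma is a version, for $T_0$ and in families, of the description of fixed pairs in \cite[Sections 2 and 3]{PT2}.

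\begin{lemma}\label{lem:glue}
There is an isomorphism of schemes
\[
P_n(X,\beta)^{T_0}\cong\coprod_{C,\,(d_\alpha)}\ \prod_{\alpha\in X^T}\Gr_{d_\alpha}(\mu_\alpha),
\]
where $C$ runs over the curves in Theorem \ref{thm:main}, and the $d_\alpha$ run over finitely supported functions with $\chi(\cO_C)+\sum_{\alpha,v}d_\alpha(v)=n$.
\end{lemma}

\begin{proof}
The character $\kappa$ pairs to $\pm1$ with the primitive generator of each ray of the fan. So $T_0$ acts transitively on each $T$-orbit except the open one, on which it acts freely. It follows that a $T_0$-fixed stable pair is supported on the compact $T$-invariant lines, and that its cokernel is supported on $X^T$.

Let $\Spec R$ be connected and of finite type. Since stable pairs have no automorphisms, an $R$-point of the fixed scheme is a $T_0$-equivariant flat family $(F,s)$ with $s$ invariant. Its restriction $F_\alpha$ to the chart at $\alpha$ is a finitely generated $\Lambda$-graded $A\otimes R$-module.

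We first show that the legs are constant in the family. After inverting $x_1$ the section is surjective, so $F_\alpha[x_1^{-1}]$ is the quotient of
\[
A[x_1^{-1}]\otimes R=\C[x_1^{\pm1}]\otimes R[x_2,x_1x_3]
\]
by a graded ideal. We have $\Lambda=\Z e_1\oplus\Z e_2$, and $x_1x_3$ has degree $-e_2$. So this ideal is extended from a graded ideal $I\subset R[x_2,x_1x_3]$. The quotient by $I$ is flat over $R$. It is also finite over $R$, since $x_2$ and $x_1x_3$ are nilpotent in it. Thus $I$ is an $R$-point of the fixed scheme of a Hilbert scheme of points on $\C^2$, for the $\C^*$-action with weights $(1,-1)$.

That fixed scheme consists of the monomial ideals, as reduced points. Indeed, it is proper, so each connected component contains a monomial ideal. The tangent weights at a monomial ideal are the hook lengths and their negatives \cite[Proposition 5.8]{Nak}, and none of them is zero. We conclude that, for some triple $\mu_\alpha$,
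\[
F_\alpha[x_i^{-1}]=M_i\otimes R,\qquad i=1,2,3,
\]
with $s$ corresponding to $1$. The partitions obtained at the two ends of a compact line describe the same subscheme, so together they define a curve $C$.

Now consider the localization map $F_\alpha\to M\otimes R$. On the fibre over a closed point of $\Spec R$, its kernel is supported at the origin, and so vanishes by purity. Each graded piece of $F_\alpha$ is finitely generated over $R[z]$, and $z$ acts nilpotently. So the piece is finite and flat over $R$, hence projective. A fibrewise injective map of finitely generated projective modules is a split injection. Therefore $(F_\alpha)_v$ is a direct summand of $M_v\otimes R$ for every $v$. Since $F_\alpha$ contains $s=(1,1,1)$, it is the preimage of an $R$-point $Q_\alpha$ of some $\Gr_{d_\alpha}(\mu_\alpha)$. The sum $\sum_vd_\alpha(v)$ is the length at $\alpha$ of the cokernel of $s$ on a fibre, which gives the stated formula for $n$.

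Conversely, take $C$ and $R$-points $Q_\alpha$, and let $F_\alpha\subset M\otimes R$ be the preimage of $Q_\alpha$. It is an extension of $Q_\alpha$ by the restriction of $\cO_C\otimes R$ to the chart, so it is coherent and flat over $R$. Its fibres embed in $M$, so they are pure. Away from the origin it equals $\cO_C\otimes R$. Hence the $F_\alpha$ glue to an equivariant family of stable pairs. The two constructions are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:local}, the nonempty terms in Lemma \ref{lem:glue} are those with $\omega_{d_\alpha}\in DDC(\mu_\alpha)$ for every $\alpha$. Such a term is a product of iterated $\PP^1$-bundles, so it is itself an iterated $\PP^1$-bundle, of dimension $\sum_\alpha\ell(\omega_{d_\alpha})$. In particular, it is connected and nonsingular.
\end{proof}

\section{Signs and refined invariants}\label{sec:refined}

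The localization theorems for the Behrend function and for vanishing cycles require a torus that preserves the Calabi--Yau form. They apply to $T_0$ but not to $T$, and Theorem \ref{thm:main} lets us evaluate them. Write $P=P_n(X,\beta)$. For a component $Y$ of $P^{T_0}$, let $\ell(Y)=\sum_\alpha\ell(\omega_\alpha)$. By Theorem \ref{thm:main}, $Y$ is projective and simply connected, its Picard group is torsion free, and its only nonzero Hodge numbers are $h^{j,j}=\binom{\ell(Y)}{j}$.

We use the following standard facts \cite{PT1,PT2,NO}. The scheme $P$ has a $T$-equivariant ample line bundle and a $T$-equivariant perfect obstruction theory. By Serre duality, this obstruction theory is symmetric up to a twist by $\kappa$, and the obstruction space at $p$ is $(T_pP)^\vee\otimes\kappa^{-1}$. In particular, it is symmetric equivariantly for $T_0$.

Fix a generic cocharacter $\sigma:\C^*\to T_0$, so that $P^\sigma=P^{T_0}$ as schemes. The \emph{index} of a virtual representation is its number of positive $\sigma$-weights minus its number of negative $\sigma$-weights. The $T_0$-character of the virtual tangent space $T^\vir_p=T_pP-(T_pP)^\vee$ is constant along $Y$, since it is the fibre of an equivariant perfect complex. Hence
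\[
\ind(Y)=\ind T_pP=\tfrac12\ind T_p^\vir
\]
does not depend on $p\in Y$. Because $Y$ is nonsingular, the weight zero part of $T_pP$ has dimension $\ell(Y)$. Therefore
\begin{equation}\label{eq:parity}
\dim T_pP\equiv\ell(Y)+\ind(Y)\pmod 2\qquad\text{for all }p\in Y .
\end{equation}

\subsection{The Behrend function}

Choose coordinates in which the primitive ray generators of the fan are $(p_\rho,1)$, with $p_\rho\in\Z^2$. Let $B$ be the sum of the toric divisors $D_\rho$ for which $p_\rho\in2\Z^2$.

\begin{thm}\label{thm:sign}
At every $p\in P^{T_0}$, the Behrend function of $P$ is
\[
\nu_P(p)=(-1)^{\dim T_pP}=(-1)^{n+B\cdot\beta}.
\]
\end{thm}

\begin{proof}
Li and Qin \cite[Theorem C]{LQ} show that a scheme with a $\C^*$-equivariant symmetric obstruction theory satisfies
\[
\nu_P(p)=(-1)^{\dim T_pP-\dim T_pP^\sigma}\,\nu_{P^\sigma}(p)
\]
at each fixed point. Since $P^\sigma$ is nonsingular, $\nu_{P^\sigma}(p)=(-1)^{\dim T_pP^\sigma}$. This gives the first equality.

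For the second, we adapt the splitting of the vertex from \cite{MNOP}. The component of $p$ is projective, so it contains a $T$-fixed point. By \eqref{eq:parity}, we may assume that $p=(F,s)$ is $T$-fixed. Let $\mathsf F_\alpha$ be the $T$-character of $F_\alpha$, let $\Pi_\alpha=(1-t_1)(1-t_2)(1-t_3)$ in the chart at $\alpha$, and let a bar denote $t_i\mapsto t_i^{-1}$. By \cite[Section 4]{PT2}, the character of $T_p^\vir$ is
\[
\sum_\alpha\Bigl(\mathsf F_\alpha-\kappa^{-1}\overline{\mathsf F}_\alpha+\kappa^{-1}\Pi_\alpha\mathsf F_\alpha\overline{\mathsf F}_\alpha\Bigr)
\]
plus terms which depend only on the support curve $C$. Write $\mathsf F_\alpha=\mathsf C_\alpha+\mathsf Q_\alpha$, where the two terms are the characters of $\cO_C$ and of the cokernel of $s$ on the chart. Put
\[
\mathsf W_\alpha=\mathsf Q_\alpha-\frac{(1-t_1)(1-t_2)}{t_1t_2}\,\mathsf Q_\alpha\overline{\mathsf Q}_\alpha+\kappa^{-1}\Pi_\alpha\mathsf C_\alpha\overline{\mathsf Q}_\alpha .
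\]
A free resolution of $\cO_C$ shows that $\Pi_\alpha\mathsf C_\alpha$ is a Laurent polynomial of rank zero. So $\mathsf W_\alpha$ is a Laurent polynomial, and $\rk\mathsf W_\alpha=\rk\mathsf Q_\alpha=|\omega_\alpha|$.

Let $\mathsf T_p$ be the character of $T_pP$. Let $\mathsf T_C$ be the character of $\Ext^1(I_C,I_C)_0$, which is the tangent space at the pair $\cO_X\to\cO_C$. Subtracting the virtual tangent characters of the two pairs, and using $\overline\Pi_\alpha=-\kappa^{-1}\Pi_\alpha$, we get
\[
(\mathsf T_p-\kappa^{-1}\overline{\mathsf T}_p)-(\mathsf T_C-\kappa^{-1}\overline{\mathsf T}_C)=\sum_\alpha(\mathsf W_\alpha-\kappa^{-1}\overline{\mathsf W}_\alpha).
\]
Thus $\mathsf G=\mathsf T_p-\mathsf T_C-\sum_\alpha\mathsf W_\alpha$ satisfies $\mathsf G=\kappa^{-1}\overline{\mathsf G}$. Since $\kappa$ is not a square, the involution $\chi\mapsto\kappa^{-1}\chi^{-1}$ fixes no character of $T$. So $\mathsf G$ has even rank, and
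\[
\dim T_pP\equiv\rk\mathsf T_C+n-\chi(\cO_C)\pmod 2 .
\]
The sign formula \cite[Theorem 2]{MNOP}, applied to $I_C$, states that
\[
\rk\mathsf T_C\equiv\chi(\cO_C)+\sum_c m_c|\lambda_c|\pmod 2,
\]
where the line $c$ has normal bundle $\cO(m_c)\oplus\cO(m'_c)$. Since $\beta=\sum_c|\lambda_c|\,[c]$, it remains to check that $m_c\equiv B\cdot c$ modulo 2.

Write $c=D_1\cap D_2$, and let $D_3,D_4$ be the other two toric divisors meeting $c$. The intersection numbers of these four divisors with $c$ are $m_c,m'_c,1,1$, and
\[
m_cp_1+m'_cp_2+p_3+p_4=0,\qquad m_c+m'_c=-2 .
\]
If $m_c$ is even, then $p_3\equiv p_4$ modulo 2, so $B\cdot c$ is even. Suppose $m_c$ is odd. The points $p_1,p_2,p_3$ are distinct modulo 2 because $X$ is nonsingular, and the relation shows that $p_4$ lies in the fourth class of $(\Z/2)^2$. So exactly one of the four divisors occurs in $B$, and $B\cdot c$ is odd.
\end{proof}

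The character $\mathsf G$ is self-dual on $T_0$, so it has index zero. Hence
\begin{equation}\label{eq:index}
\ind(Y)=\ind\mathsf T_C+\sum_\alpha\ind\mathsf W_\alpha .
\end{equation}
On $T_0$ we have $\mathsf Q_\alpha=\sum_vd_\alpha(v)\,t^v$. So \eqref{eq:index} computes $\ind(Y)$ from the curve $C$ and the double-dimer configurations alone.

\subsection{The refined generating function}

Summing over the components listed in Theorem \ref{thm:main}, we define
\[
Z_{n,\beta}(y)=\sum_Y y^{\ind(Y)}\,(y+y^{-1})^{\ell(Y)} .
\]
At $y=1$, each loop has its usual double-dimer weight of 2.

There are two refinements of the stable pair invariants to compare with this sum. An oriented d-critical structure on $P$ determines a perverse sheaf of vanishing cycles $\varphi_P$, which underlies a monodromic mixed Hodge module \cite{BBDJS}. We write $\LL^{1/2}$ for the square root of the Lefschetz structure, which is one-dimensional, of degree 1 and weight 1. On the other hand, Nekrasov and Okounkov \cite{NO} use the sheaf $\widehat\cO^\vir_P=\cO_P^\vir\otimes K_\vir^{1/2}$, which is equivariant for the double cover of $T$ on which $\kappa^{1/2}$ is defined.

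\begin{thm}\label{thm:refined}
Suppose that $P=P_n(X,\beta)$ is proper.
\begin{itemize}
\item[(i)] For every $T_0$-invariant oriented d-critical structure on $P$, the group $H^k(P,\varphi_P)$ is pure of weight $k$ and of Tate type. It vanishes unless $k\equiv n+B\cdot\beta$ modulo 2, and
\[
\sum_k\dim H^k(P,\varphi_P)\,y^k=Z_{n,\beta}(y).
\]
\item[(ii)] We have $\chi(P,\widehat\cO^\vir_P)=Z_{n,\beta}(-\kappa^{1/2})$.
\end{itemize}
In particular, the cohomological and $K$-theoretic refinements agree.
\end{thm}

The hypothesis holds for all $n$ and $\beta$ when $X$ is a projective crepant resolution of an affine toric variety with an isolated singularity, because every compact curve then lies in the exceptional fibre. The resolution of $\C^3/\Z_5$ with weights $(1,1,3)$ is an example with three-leg vertices.

\begin{proof}
(i) Let $P_Y^+$ be the locus of points that flow into $Y$ under $\sigma$, and let $\pi:P^+_Y\to Y$ be the limit map. Descombes' localization theorem \cite[Theorem 1.1]{Des} states that $Y$ inherits an oriented d-critical structure, and that
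\[
\pi_!\bigl(\varphi_P|_{P_Y^+}\bigr)\cong\LL^{\ind(Y)/2}\otimes\varphi_Y .
\]
Since $Y$ is nonsingular, $\varphi_Y$ is $\LL^{-\ell(Y)/2}\otimes\mathbb Q_Y$ twisted by the $\Z/2$-local system that the orientation defines \cite{BBDJS}. This local system is trivial, because $Y$ is simply connected. Hence
\begin{equation}\label{eq:stratum}
H^*_c(P^+_Y,\varphi_P)\cong\LL^{\ind(Y)/2}\otimes\bigl(\LL^{1/2}\oplus\LL^{-1/2}\bigr)^{\otimes\ell(Y)} .
\end{equation}
By \eqref{eq:parity} and Theorem \ref{thm:sign}, every degree occurring in \eqref{eq:stratum} is congruent to $n+B\cdot\beta$ modulo 2.

Embed $P$ equivariantly as a closed subscheme of a projective space. Restricting the Bia\l ynicki-Birula decomposition of that space shows that the $P_Y^+$ partition $P$, and that they can be ordered so that their partial unions are closed. In the resulting long exact sequences of compactly supported cohomology, all connecting maps vanish for reasons of parity. So $H^*(P,\varphi_P)$ has a filtration with graded pieces \eqref{eq:stratum}, which proves (i).

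(ii) For proper $P$, the rigidity theorem of \cite[Section 7]{NO} gives
\[
\chi(P,\widehat\cO^\vir_P)=\sum_Y(-\kappa^{1/2})^{\ind(Y)}\,\chi(Y,\widehat\cO^\vir_Y).
\]
Here $Y$ carries the $T_0$-fixed part of the obstruction theory, and the induced square root of its virtual canonical bundle. Let $\ell=\ell(Y)$. Since $Y$ is nonsingular, its obstruction sheaf is the vector bundle $\Omega_Y\otimes\kappa^{-1}$. Thus
\[
\cO_Y^\vir=\sum_j(-\kappa)^j\,{\textstyle\bigwedge^j}T_Y,\qquad K_{Y,\vir}=K_Y^{2}\otimes\kappa^{-\ell}.
\]
The equivariant Picard group of $Y$ is torsion free, so the square root is $K_Y\otimes\kappa^{-\ell/2}$. The torus acts trivially on the Hodge cohomology of $Y$, and we obtain
\[
\chi(Y,\widehat\cO^\vir_Y)=\kappa^{-\ell/2}\sum_j(-\kappa)^j\chi(Y,\Omega_Y^{\ell-j})
=\kappa^{-\ell/2}\sum_j(-\kappa)^j(-1)^{\ell-j}\binom{\ell}{j}
=(-\kappa^{1/2}-\kappa^{-1/2})^{\ell}.
\]
Summing over $Y$ proves (ii).
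\end{proof}

\end{document}
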